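# Full dilations by unitary conjugation: a short proof of the Shalit–Skeide theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalit and Skeide proved that a Markov semigroup over the opposite of an Ore monoid has a full dilation, strict or normal, if and only if its GNS-subproduct system embeds into a product system. We give a short, self-contained proof that treats C\*-algebras and von Neumann algebras together. We represent the product system on Fock space, extend its unit to a semigroup of unitaries, and conjugate. A single identity between operator spaces shows that this gives endomorphisms of an algebra in which the original algebra is a full corner.

## 1. Introduction

We prove the main theorem of [SS]. The terms are defined in Section 2.

**Theorem** (Shalit and Skeide [SS, Theorems 12.9 and A.5]). *Let $S$ be an Ore monoid and $T$ a Markov semigroup over $S^{op}$ on $B$.*

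**(C)** *If $B$ is a unital C\*-algebra, then $T$ has a strict full dilation if and only if its GNS-subproduct system embeds into a product system.*

**(W)** *If $B$ is a von Neumann algebra and $T$ is normal, then $T$ has a normal full dilation if and only if its GNS-subproduct system of von Neumann correspondences embeds into a product system of von Neumann correspondences.*

*In both cases the dilating endomorphisms can be chosen unital.*

### Previous proofs

The one-parameter case is due to Bhat and Skeide [BS], with another approach for von Neumann algebras by Muhly and Solel [MS]. Shalit and Solel [SSo] proved case (W) for submonoids of $\mathbb R_+^d$, in terms of commutants.

The only proof of the general theorem known to me is that of [SS], which extends the method of [BS]. Given the product system $(E_t)$, it forms an inductive limit $\mathcal E$ of Hilbert modules and constructs maps $v_t:\mathcal E\odot E_t\to\mathcal E$. It checks that these are isometric, surjective and associative, and deduces that the maps $a\mapsto v_t(a\odot\mathrm{id})v_t^*$ form a dilating semigroup. Case (W) takes a second pass, through tensor products of von Neumann correspondences and normality of induced representations of linking algebras [SS, Appendix A].

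### What is new

The new part is the construction of the dilation. On Fock space $F$, the $E_t$ are spaces of operators and the GNS vectors form a semigroup of isometries. Extend these isometries to unitaries $U_t$ on a larger space, and let $j$ be the inclusion of $F$. Put

$$H=\overline{\bigcup_t U_t^*\,jE_t}.$$

The dilating algebra is the stabilizer of $H$, acting on the closed span of $HF$. The dilating semigroup is conjugation by the restrictions of the $U_t$. The proof rests on the identity

$$U_tH=\overline{\operatorname{span}}\;HE_t .$$

All products are products of Hilbert space operators. So there are no maps $v_t$ to construct and no associativity conditions to check for them. The semigroup law and normality can be read off the formula. We never form a tensor product of two $B$-modules, and case (W) needs only a change of topology.

Two classical facts are used: the Fock representation, and the unitary extension of an isometric semigroup. The second is still a limit construction, but it concerns only isometries on one Hilbert space. Neither fact involves $T$, and both are proved in Section 3. No result of [SS] is used.

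### Credit

Implementing completely positive maps by isometries and then passing to unitaries is an old idea; see Evans and Lewis [EL]. Pandiscia [Pa] uses it to dilate a single map. He finds an invariant algebra by a calculus of words that relies on the total order of $\mathbb N$. Representations of product systems are used to implement one-parameter semigroups in [Sk3], and unitary extensions are used to pass from endomorphisms to automorphisms in [Sh].

What we add is the space $H$ and the identity above, which yield a full dilation over every Ore monoid. For the converse implication we use the construction of [Bh], [Sk2] and [SS, Section 9], verified directly. We claim no novelty for that half.

## 2. Definitions

**Monoids.** A monoid $S$, with neutral element $e$, is *Ore* if it is cancellative and $Ss\cap St\ne\emptyset$ for all $s,t$. Write $s\le t$ if $t\in Ss$. Then $S$ is directed, and each subset $St$ is cofinal.

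**Topologies.** A *correspondence* over $B$ is a Hilbert $B$-module with a unital left action of $B$ by adjointable operators. In case (C), the words closed, dense and continuous refer to the norm.

In case (W), correspondences are *von Neumann correspondences*: they are self-dual, and the maps $b\mapsto\langle x,bx\rangle$ are normal (see [Sk1]). For operators and module elements, the words closed, dense and continuous then refer to the σ-strong topology. On a module, this topology is given by the seminorms $\varphi(\langle x,x\rangle)^{1/2}$, with $\varphi$ a normal state. The strong closures of submodules used in [SS] agree with σ-strong closures, by the bicommutant theorem for the linking algebra.

We write $[X]$ for the closed linear span of $X$. In both cases, multiplication by a fixed operator on either side is continuous.

**Dilations.** A *Markov semigroup over $S^{op}$* is a family of unital completely positive maps $T_t$ on $B$ with $T_e=\mathrm{id}$ and $T_{st}=T_t\circ T_s$.

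A *dilation* $(A,\theta,p)$ consists of a unital C\*-algebra $A$, a projection $p\in A$ with an identification $pAp=B$, and \*-endomorphisms $\theta_t$ of $A$ such that

$$\theta_e=\mathrm{id},\qquad \theta_{st}=\theta_t\circ\theta_s,\qquad p\,\theta_t(b)\,p=T_t(b)\quad(b\in B).$$

Let $I$ be the norm closure of $\operatorname{span}ApA$, in both cases. The dilation is *full* if $A$ is canonically the multiplier algebra $M(I)$; see also Remark 3. A full dilation is *strict* if each $\theta_t$ is strictly continuous on bounded sets. A dilation is *normal* if $A$ is a von Neumann algebra and each $\theta_t$ is normal.

**Product systems.** A *product system* is a family of correspondences $(E_t)_{t\in S}$ with $E_e=B$ and an associative bilinear product $E_s\times E_t\to E_{st}$. The product is the module action when $s=e$ or $t=e$, and satisfies

$$\langle xy,x'y'\rangle=\langle y,\langle x,x'\rangle y'\rangle, \tag{P1}$$

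$$[E_sE_t]=E_{st}. \tag{P2}$$

These conditions say that $x\odot y\mapsto xy$ is a unitary bimodule map.

**Embeddings.** The GNS correspondence of $T_t$ is generated by a vector $\zeta_t$ with $\langle\zeta_t,b\zeta_t\rangle=T_t(b)$. These correspondences, with the maps $\zeta_{st}\mapsto\zeta_s\odot\zeta_t$, form the *GNS-subproduct system*. An *embedding* into a product system is a family of isometric bimodule maps that respects the structure maps and is the identity at $e$.

Such a family is determined by the images $\xi_t$ of the generators $\zeta_t$. Thus an embedding is the same as a family $\xi_t\in E_t$ with

$$\xi_e=1,\qquad \xi_s\xi_t=\xi_{st},\qquad \langle\xi_t,b\xi_t\rangle=T_t(b). \tag{U}$$

## 3. Two classical lemmas

The first lemma is the Fock representation; see [Fo].

**Lemma 1.** *Every product system over $S$ can be realized by operators on a Hilbert space $F$ so that the product is the operator product and $\langle x,y\rangle=x^*y$. Here $B$ is a unital C\*-subalgebra of $\mathcal B(F)$, a von Neumann subalgebra in case (W), and the inclusions $E_t\subset\mathcal B(F)$ are continuous.*

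*Proof.* Represent $B$ faithfully and unitally on a Hilbert space $G$, normally in case (W). Let $F_t$ be the Hausdorff completion of $E_t\otimes G$ for the form

$$\langle y\otimes g,y'\otimes g'\rangle=\langle g,\langle y,y'\rangle g'\rangle,$$

and put $F=\bigoplus_tF_t$. For $x\in E_s$ set $\ell(x)(y\otimes g)=xy\otimes g$.

On $B=E_e$ this is a unital representation, normal in case (W). It is faithful because $F_e=G$. Since $t\mapsto st$ is injective, (P1) gives

$$\langle\ell(x)f,\ell(x')f'\rangle=\langle f,\ell(\langle x,x'\rangle)f'\rangle\qquad(x,x'\in E_s)$$

for finite sums $f,f'$ of elementary tensors. Hence $\ell(x)$ is well defined and bounded, and $\ell(x)^*\ell(x')=\ell(\langle x,x'\rangle)$. This identity makes $\ell$ injective and continuous on $E_s$. Finally, $\ell(xy)=\ell(x)\ell(y)$ because the product is associative. ∎

The second lemma is due to Itô and to Douglas [Do] for commutative semigroups, and to Laca [La, §1.2] for Ore semigroups. The proof is a version of the function space argument used by Douglas and Laca.

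**Lemma 2.** *Let $V_t$ be isometries on a Hilbert space $F$ with $V_e=1$ and $V_sV_t=V_{st}$. Then there are unitaries $U_t$ on a Hilbert space $L\supset F$ with $U_sU_t=U_{st}$ and $U_t|_F=V_t$.*

*Proof.* On the vector space of all functions $f:S\to F$, put $(U_tf)(r)=f(rt)$. Then $U_sU_t=U_{st}$, and $U_t$ is onto because $r\mapsto rt$ is injective. Identify $g\in F$ with the function $r\mapsto V_rg$. Then $U_t|_F=V_t$.

Give the subspace $D_r=\{f:U_rf\in F\}$ the semi-inner product $\langle U_rf,U_rf'\rangle_F$. For $f\in D_r$ we have $U_{sr}f=V_sU_rf$. So the $D_r$ increase with $r$, and their forms fit together into a semi-inner product on $D=\bigcup_rD_r$.

By definition, $U_t$ maps $D_{rt}$ onto $D_r$ and preserves the form. Since $St$ is cofinal, $U_t$ maps $D$ onto $D$ and preserves the form. Let $L$ be the Hausdorff completion of $D$. It contains $D_e=F$. ∎

## 4. From a product system to a dilation

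Let $(E_t)$ be a product system with vectors $\xi_t$ satisfying (U), and realize it on $F$ by Lemma 1. Then $\xi_t^*b\xi_t=T_t(b)$. As $T_t(1)=1$, the $\xi_t$ form a semigroup of isometries. Lemma 2 gives a semigroup of unitaries $U_t$ on $L$ and an isometry $j:F\to L$ with

$$U_tj=j\xi_t. \tag{1}$$

**Step 1: the space $H$.** Put $H_t=U_t^*jE_t\subset\mathcal B(F,L)$. For $x,y\in E_t$ we have

$$U_t^*jx=U_{st}^*\,j\xi_sx,\qquad (U_t^*jx)^*(U_t^*jy)=x^*y\in B.$$

The first equation follows from (1), and shows that the subspaces $H_t$ increase with $t$. Let $H$ be the closure of their union. Then

$$j\in H,\qquad HB\subset H,\qquad H^*H\subset B. \tag{2}$$

For the last inclusion, any two elements of the union lie in a common $H_t$. One then passes to the closure one factor at a time, using $B^*=B$.

By (P2), the space $U_tH_{st}=U_s^*jE_{st}$ lies between $H_sE_t$ and $[H_sE_t]$. Take the closed span over all $s$. Since $St$ is cofinal, we obtain the key identity

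$$U_tH=[HE_t]. \tag{3}$$

**Step 2: the semigroup.** Let $K=[HF]\subset L$, and regard the elements of $H$ as operators from $F$ to $K$. By (3), $U_tK\subset K$. So the restrictions $W_t=U_t|_K$ form a semigroup of isometries on $K$, and (1) and (3) hold with $W_t$ in place of $U_t$. Define

$$A=\{a\in\mathcal B(K): aH\subset H,\ a^*H\subset H\},\qquad \theta_t(a)=W_t^*aW_t.$$

Then $A$ is a unital C\*-algebra. In case (W) it is a von Neumann algebra, because the closed subspace $H$ is also σ-weakly closed.

Let $a\in A$ and $h\in H$. Since $a$ preserves $[HE_t]=W_tH$, there is $h'\in H$ with $aW_th=W_th'$. Applying $W_t^*$ gives $\theta_t(a)h=h'$. The same argument applies to $a^*$, and $HF$ is total in $K$. Hence

$$\theta_t(a)\in A,\qquad aW_t=W_t\theta_t(a).$$

It follows that $\theta_t(a'a)=W_t^*a'W_t\,\theta_t(a)=\theta_t(a')\theta_t(a)$. So $\theta_t$ is a unital \*-endomorphism of $A$. From $W_e=1$ and $W_sW_t=W_{st}$ we get $\theta_e=\mathrm{id}$ and $\theta_{st}=\theta_t\circ\theta_s$.

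**Step 3: it dilates $T$.** By (2),

$$jBj^*\subset HH^*\subset A,\qquad j^*Aj\subset B.$$

So $p=jj^*$ belongs to $A$, and $b\mapsto jbj^*$ identifies $B$ with $pAp$. By (1),

$$j^*\theta_t(jbj^*)j=(j\xi_t)^*\,jbj^*\,(j\xi_t)=\xi_t^*b\xi_t=T_t(b).$$

**Step 4: it is full.** Every $h\in H$ equals $(hj^*)j$. Hence $Aj=H$, $ApA=HH^*$ and $Ij=H$. In particular, $I$ acts nondegenerately on $K$.

The multiplier algebra of a nondegenerate C\*-algebra of operators is its idealizer [Pe, §3.12]:

$$M(I)=\{a\in\mathcal B(K):aI\subset I,\ a^*I\subset I\}.$$

This contains $A$, since $I$ is an ideal of $A$. It is contained in $A$, since $H=Ij$.

**Step 5: it is normal or strict.** In case (W), the map $a\mapsto W_t^*aW_t$ is normal.

In case (C), let $(a_\lambda)$ be a bounded net tending strictly to $0$. Then $a_\lambda k\to0$ in norm for $k\in Ij=H$, and therefore for $k\in[HE_t]=W_tH$. So

$$\theta_t(a_\lambda)h=W_t^*a_\lambda W_th\to0\qquad(h\in H).$$

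As $I=[HH^*]$, we get $\theta_t(a_\lambda)x\to0$ for every $x\in I$. The same holds for $a_\lambda^*$. Thus $\theta_t(a_\lambda)\to0$ strictly.

This proves the "if" part of the theorem in both cases, with unital endomorphisms. ∎

## 5. From a dilation to a product system

Let $(A,\theta,p)$ be a full dilation of $T$, strict in case (C) and normal in case (W). The $\theta_t$ need not be unital. Define

$$E_t=\theta_t(p)Ap,\qquad \langle x,x'\rangle=x^*x',\qquad x\cdot y=\theta_t(x)y\quad(x\in E_s,\ y\in E_t).$$

Then $E_e=B$. The product lies in $E_{st}$ because $\theta_t(\theta_s(p))=\theta_{st}(p)$. The products with $s=e$ or $t=e$ make each corner $E_t$ a correspondence over $B$. In case (W) it is a von Neumann correspondence, since $A$ is a von Neumann algebra and $\theta_t$ is normal.

For $x\in E_r$, $y\in E_s$ and $z\in E_t$, both $(x\cdot y)\cdot z$ and $x\cdot(y\cdot z)$ equal $\theta_{st}(x)\theta_t(y)z$. Condition (P1) is the identity

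$$(\theta_t(x)y)^*\,\theta_t(x')y'=y^*\theta_t(x^*x')y'.$$

To prove (P2), fix $z\in E_{st}$ and consider the bounded linear map

$$\psi:A\to E_{st},\qquad \psi(a)=\theta_t\big(\theta_s(p)a\big)z.$$

We have $\psi(1)=z$ and

$$\psi(apa')=\big(\theta_s(p)ap\big)\cdot\big(\theta_t(pa')z\big)\in E_s\cdot E_t.$$

Hence $\psi(I)\subset[E_s\cdot E_t]$. It remains to show that $\psi(u_\lambda)\to\psi(1)$ for an increasing approximate unit $(u_\lambda)$ of $I$.

In case (C), this holds because $u_\lambda\to1$ strictly, $\theta_t$ is strict, and $z\in Ap\subset I$. In case (W), $u_\lambda$ converges σ-strongly to its supremum $q$. Since $(1-q)I=0$, fullness gives $q=1$, and normality of $\theta_t$ gives the convergence. So $(E_t)$ is a product system.

Finally, $p\theta_t(p)p=T_t(p)=p$ implies $\theta_t(p)p=p$. Thus $\xi_t:=p$ lies in $E_t$, and

$$\xi_s\cdot\xi_t=\theta_t(p)p=\xi_{st},\qquad \langle\xi_t,b\cdot\xi_t\rangle=p\theta_t(b)p=T_t(b).$$

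This is (U), and the theorem is proved. ∎

## 6. Remarks

**1. Relation to the earlier construction.** The space $H$ is a concrete model of the inductive limit in [SS], and $h\odot x\mapsto U_t^*hx$ is their map $v_t$. So we obtain the same dilation. The gain is that the unitaries are available before the module is built, and the algebraic relations are inherited from operator multiplication.

**2. A dilation by restrictions of automorphisms.** Suppose we do not cut down to $K$, and put

$$\tilde A=\{a\in\mathcal B(L):aH\subset H,\ a^*H\subset H\}.$$

By (3), $U_t^*\tilde AU_t\subset\tilde A$, and Step 3 is unchanged. So whenever the conditions of the theorem hold, $T$ also has a dilation by injective unital endomorphisms that extend to automorphisms of $\mathcal B(L)$. The passage to $K$ serves only to make the dilation full.

**3. The definition of fullness.** In [SS], fullness is phrased with the algebraic multipliers of $I_0=\operatorname{span}ApA$. These are the pairs $(\lambda,\rho)$ of linear maps on $I_0$ with $x\lambda(y)=\rho(x)y$. For completeness, we check that they are the same as the multipliers of $I$.

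A multiplier of $I$ preserves $Ip=Ap$ on the left and $pI=pA$ on the right, so it preserves $I_0$.

Conversely, the defining relation of $(\lambda,\rho)$ gives $\lambda(xy)=\lambda(x)y$. So $\lambda$ preserves the Banach space $Ap$. It has closed graph there, since $h^*\lambda(k)=\rho(h^*)k$, and is therefore bounded on $Ap$. The C\*-algebra $I$ acts faithfully, hence isometrically, on the Hilbert module $Ap$. As $\lambda(x)h=\lambda(xh)$ for $h\in Ap$, the map $\lambda$ is bounded on $I_0$. By symmetry so is $\rho$, and the pair extends to $I$.

## References

[Bh] B. V. R. Bhat, *An index theory for quantum dynamical semigroups*, Trans. Amer. Math. Soc. 348 (1996), 561–583.

[BS] B. V. R. Bhat and M. Skeide, *Tensor product systems of Hilbert modules and dilations of completely positive semigroups*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000), 519–575.

[Do] R. G. Douglas, *On extending commutative semigroups of isometries*, Bull. London Math. Soc. 1 (1969), 157–159.

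[EL] D. E. Evans and J. T. Lewis, *Dilations of irreversible evolutions in algebraic quantum theory*, Comm. Dublin Inst. Adv. Studies Ser. A 24 (1977).

[Fo] N. J. Fowler, *Discrete product systems of Hilbert bimodules*, Pacific J. Math. 204 (2002), 335–375.

[La] M. Laca, *From endomorphisms to automorphisms and back: dilations and full corners*, J. London Math. Soc. 61 (2000), 893–904; arXiv:math/9911135.

[MS] P. S. Muhly and B. Solel, *Quantum Markov processes (correspondences and dilations)*, Internat. J. Math. 13 (2002), 863–906.

[Pa] C. Pandiscia, *An ergodic dilation of completely positive maps*, arXiv:1107.3965.

[Pe] G. K. Pedersen, *C\*-algebras and their automorphism groups*, Academic Press, 1979.

[Sh] O. M. Shalit, *Product systems, subproduct systems and dilation theory of completely positive semigroups*, Ph.D. thesis, Technion, 2009; arXiv:1002.4920.

[SS] O. M. Shalit and M. Skeide, *CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond*, Dissertationes Math. 585 (2023), 1–233; arXiv:2003.05166. Numbering follows the May 2022 revision.

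[SSo] O. M. Shalit and B. Solel, *Subproduct systems*, Doc. Math. 14 (2009), 801–868.

[Sk1] M. Skeide, *Generalized matrix C\*-algebras and representations of Hilbert modules*, Math. Proc. R. Ir. Acad. 100A (2000), 11–38.

[Sk2] M. Skeide, *Dilations, product systems and weak dilations*, Math. Notes 71 (2002), 914–923.

[Sk3] M. Skeide, *Nondegenerate representations of continuous product systems*, J. Operator Theory 65 (2011), 71–85.
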